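\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathrm C}
\newcommand{\DD}{\mathrm D}
\newcommand{\N}{\mathrm N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\p}{\mathfrak p}
\newcommand{\tL}{\tilde L}
\newcommand{\tG}{\tilde G}
\newcommand{\gen}[1]{\langle #1\rangle}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On the degrees of CM-fields with relative class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofmann and Sircana proved, assuming the generalized Riemann hypothesis (GRH), that no normal CM-field of degree 64 or 96 has relative class number one. We prove this without GRH. More generally, the degree of a normal CM-field with relative class number one is at most 190 and is not a proper multiple of 32. Assuming GRH, we show that every CM-field with relative class number one, normal or not, has degree at most 76.
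\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a \textit{CM-field} of degree $d$, that is, a totally imaginary field which is quadratic over a totally real field $L^+$, and let $h_L^-=h_L/h_{L^+}$ be its \textit{relative class number}. By work of Stark~\cite{Sta} and Odlyzko~\cite{Odl}, only finitely many normal CM-fields satisfy $h_L^-=1$, and one would like to list them.

For such a field Hoffstein~\cite{Hof} obtained $d\le434$, Bessassi~\cite{Bes} obtained $d\le266$, and Lee--Kwon~\cite{LK} obtained $d\le216$. Assuming GRH, Lee--Kwon proved $d\le96$, and also $d\le104$ for arbitrary CM-fields with class number one. The abelian fields were listed by Chang--Kwon~\cite{CK}. Non-abelian fields of $2$-power degree were studied by Louboutin--Okazaki~\cite{LO} and Park--Yang--Kwon~\cite{PYK}. Under GRH, Park--Kwon~\cite{PK} reduced the class number one problem to the degrees 64 and 96. Hofmann--Sircana~\cite{HS} then showed, again under GRH, that $h_L^->1$ in these two degrees, by constructing on a computer all candidates within the conditional discriminant bounds of Lee--Kwon. They concluded that under GRH there are 368 normal CM-fields with $h_L^-=1$, the largest of degree 48.

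Our first result removes GRH from the main theorem of Hofmann--Sircana and lowers the unconditional degree bound.

\begin{theorem}\label{A}
Let $L$ be a normal CM-field of degree $d$ with $h_L^-=1$. Then $d\le190$, and if $32$ divides $d$, then $d=32$. In particular, every normal CM-field of degree 64 or 96 has $h_L^->1$.
\end{theorem}

If GRH is kept, then in degree 96 one can drop normality instead. The following replaces both conditional bounds of Lee--Kwon by 76.

\begin{theorem}\label{B}
Assume GRH for totally real fields and CM-fields. Then every CM-field $L$ of degree $d=2n$ satisfies $h_L^->1.3^n/46000$, and $h_L^-=1$ implies $d\le76$.
\end{theorem}

We do not prove unconditionally that the list of 368 fields is complete: Theorem~\ref{A} says nothing about degrees up to 190 which are not multiples of 32. Recent preprints announce a zero-free half-plane for all Dedekind zeta functions (see~\cite{Liu1}), and even GRH for totally real fields and CM-fields~\cite{Liu2}. We have not verified these claims and do not use them. If the second is correct, it gives another route to Theorem~\ref{A} through~\cite{HS}, and it makes Theorem~\ref{B} unconditional.

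The proof of Theorem~\ref{A} has two parts. We first derive unconditional discriminant bounds of about the strength previously known under GRH. We then replace the enumeration of fields by genus theory. If $h_L^-$ is odd, an involution lies in the inertia groups of very few primes, and this nearly determines the Galois group and the ramification. The remaining candidates are excluded using units of quadratic and cubic fields, cyclotomic class numbers, and the discriminant bounds once more.

\subsection*{Outline}
Section~\ref{sec:pre} contains the genus theory and Section~\ref{sec:disc} the discriminant bounds. Section~\ref{sec:64} treats degree 64 and all higher powers of two, and Section~\ref{sec:96} the degrees 96 and 160. Theorem~\ref{A} is the combination of Proposition~\ref{bounds}(d) with Theorems~\ref{thm64} and~\ref{thm96}. Theorem~\ref{B} is proved in Section~\ref{sec:grh}. Section~\ref{sec:comp} lists the numerical data used.

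\subsection*{Notation}
For a number field $K$ we write $\rho(K)$ for the root discriminant and $\kappa_K$ for the residue of $\zeta_K$ at $1$. The words \textit{prime} and \textit{ramified} refer to finite places only. Complex conjugation is denoted by $c$; it is central in the Galois group of a normal CM-field. We put $p^*=(-1)^{(p-1)/2}p$ for odd primes $p$, and $2^*=8$. The groups $\CC_n$ and $\DD_n$ are cyclic of order $n$ and dihedral of order $2n$.

\section{Preliminaries}\label{sec:pre}

Let $K$ be a CM-field of degree $2n$ with $w_K$ roots of unity and Hasse unit index $Q_K\in\{1,2\}$. Let $\chi_K$ be the character of $K/K^+$, let $\Delta_K$ be the norm of its conductor, and let $t_K$ be the number of primes ramified in $K/K^+$. The class number formula reads
\begin{equation}\label{cnf}
m(K):=\frac{h_K^-}{Q_Kw_K}=2^{-n}L(0,\chi_K)=\frac{(\Delta_K\,\disc(K^+))^{1/2}}{(2\pi)^n}L(1,\chi_K).
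\end{equation}
If $E\ni c$ is an elementary abelian $2$-group of automorphisms of $K$, then factoring the $L$-function gives
\begin{equation}\label{prod}
m(K)=\prod_H m(K^H),
\end{equation}
where $H$ runs through the complements of $\gen c$ in $E$. We use the following known facts.
\begin{enumerate}
\item[(F1)] For CM-fields $k\subseteq K$ we have $h_k^-\mid4h_K^-$, and $h_k^-\mid h_K^-$ if $[K:k]$ is odd~\cite{Oka}.
\item[(F2)] The classes of the $c$-invariant ideals of $K$ form a group of order $2^{t_K-1}Q_Kh_{K^+}$. This is Chevalley's formula.
\item[(F3)] At most two ideal classes of $K^+$ become trivial in $K$. If $Q_K=2$, only the trivial class does, and $K^+$ has a totally positive non-square unit $\varepsilon$, which can be chosen with $K=K^+(\sqrt{-\varepsilon})$ when $i\notin K$. In that case also $Q_L=2$ for each CM-field $L\supseteq K$ with $w_L/w_K$ odd. See~\cite{Lem} and~\cite[Theorem 10.3]{Was}.
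\end{enumerate}
Lemmas~\ref{odd} and~\ref{descent}(a) below are of a well-known type; compare~\cite{LO,Oka}.

\begin{lemma}\label{odd}
Let $h_K^-$ be odd. Then the $2$-class group of $K$ is cyclic, the Hilbert $2$-class field of $K$ is a CM-field with odd class number, and $t_K\le1$. If $Q_K=2$, then $t_K=0$ and $h_K$ is odd. If $Q_K=1$, then $h_{K^+}$ is even or $\Delta_K\ge3$.
\end{lemma}

\begin{proof}
The norm is an isomorphism between the $2$-class groups of $K$ and $K^+$. So the Hilbert $2$-class field of $K$ is the compositum of $K$ with that of $K^+$, and every class of order two of $K^+$ becomes trivial in $K$. By (F3) the $2$-class group is cyclic, and trivial if $Q_K=2$. Hence the $2$-class field tower stops after one step. The rest follows from (F2), as $\Delta_K\ne2$.
\end{proof}

Until the end of Section~\ref{sec:96}, \textit{$L$ is a normal CM-field with $h_L^-=1$ and Galois group $G$}. Let $\tL$ be its Hilbert $2$-class field, $\tG=\Gal(\tL/\Q)$ and $F=\tL^+$. We call an involution \textit{ramified} if it lies in some inertia group.

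\begin{lemma}\label{sub}
\begin{enumerate}
\item[(a)] The field $\tL$ contains every abelian $2$-extension of a subfield which becomes unramified over $\tL$. In particular it contains the narrow Hilbert $2$-class fields of its subfields. If $p$ is odd and $2^j$ divides both $p-1$ and the ramification index of $p$, it contains the subfield of $\Q(\zeta_p)$ of degree $2^j$.
\item[(b)] In a subfield $k\subseteq F$, every sign vector with an even number of minus signs is the signature of a unit. Up to squares $k$ has at most one totally positive non-square unit. If it has one, then $[k:\Q]$ is even and $t_L=0$.
\item[(c)] If $K\subseteq\tL$ is a CM-field, then $c$ acts trivially on its $2$-class group. If $t_K=0$, then $h_K^-$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $h_{\tL}$ is odd. Let $H\subseteq\tL$ be the narrow Hilbert $2$-class field of $k$. All real places of $k$ have Artin symbol $c|_H$. So a vector with $j$ minus signs is the signature of a unit if and only if $c^j|_H=1$. A totally positive non-square unit exists exactly when $c|_H\ne1$. Then $\tL=FH$ is unramified over $F$, and the unit $-1$ shows that $[k:\Q]$ is even. This proves (b). The Hilbert $2$-class field $H'$ of $K$ lies in $\tL$, so it is a CM-field, abelian over $K^+$. If $t_K=0$, then $H'^+/K^+$ is unramified of degree $[H':K]$. This proves (c).
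\end{proof}

The next lemma is our main tool. Part (a) is a variant of Furuta's genus formula~\cite{Fur}.

\begin{lemma}\label{genus}
Let $U\subseteq\Gal(F/\Q)$ be a $2$-group generated by $r$ elements, and let $k=F^U$.
\begin{enumerate}
\item[(a)] The ramification indices of an elementary abelian subextension $k'/k$ of $F/k$ satisfy $\prod_\p e_\p\le2^{r+1}$.
\item[(b)] If $U\cong\CC_2^3$, then $F/k$ is ramified.
\item[(c)] An involution of $F$ lies in the inertia groups of at most two primes of $F$. For $L^+$ in place of $F$, the bound is three.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{sub}(b) for $F$, norms of units of $F$ realize all even signatures of $k$. Hence the $2$-group $\mathcal O_k^\times/\N(\mathcal O_F^\times)$ is cyclic.

(a) Let $J$ be the direct sum of the inertia groups of $k'/k$. The local reciprocity maps send $\mathcal O_k^\times$ to a subgroup $J_0\subseteq J$ of order at most two, since they kill squares and norms. Let $k''$ be the class field of the id\`eles that are arbitrary at infinity and are norms of local units of $k'$ at all primes. Then $J/J_0$ embeds in $\Gal(k''/k)$. The extension $k'k''/k'$ is totally real and unramified, so the $2$-part of $k''/k$ lies in $F$. Thus $J/J_0$ has rank at most $r$.

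(b) If $F/k$ is unramified, then Tate's theorem gives $\mathcal O_k^\times/\N(\mathcal O_F^\times)\cong\hat H^{-3}(U,\Z)\cong\CC_2^3$, because $h_F$ is odd. This group is not cyclic.

(c) Apply (a) with $r=1$, and with $r=2$ for $L^+$, as $\Gal(F/L^+)$ is cyclic.
\end{proof}

\begin{lemma}\label{descent}
Let $\tau\ne c$ be an involution of $G$, and put $K_1=L^\tau$, $K_2=L^{c\tau}$.
\begin{enumerate}
\item[(a)] If $\tau$ is conjugate to $c\tau$, then $w_L=Q_L=2$, $t_L=0$ and $\tL=L$.
\item[(b)] If $\tau$ is central, then $h_{K_1}^-=1$ or $h_{K_2}^-=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $c$ is a commutator, so $w_L=2$. By \eqref{prod}, $1/(2Q_L)=m(K_1)^2$ is a rational square. So $Q_L=2$ and Lemma~\ref{odd} applies.

(b) Suppose not. By (F1) both $h_{K_j}^-$ are even, so both $K_j$ are ramified over $k=K_1^+$ by Lemma~\ref{sub}(c). We may assume $i\notin K_2$. Let $\nu$ be the $2$-part of $w_L/w_{K_1}$. Then \eqref{prod} gives $Q_{K_1}Q_{K_2}\ge2\nu Q_L$. So $k$ has a totally positive non-square unit $\varepsilon$, unique up to squares, and $t_L=0$.

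If $i\notin L$, then $Q_L=2$ by (F3), hence $Q_{K_1}=Q_{K_2}=2$ and $K_1=k(\sqrt{-\varepsilon})=K_2$, which is absurd. So $i\in K_1$. If $Q_{K_2}=1$, then $Q_{K_1}=2$ and $\nu=Q_L=1$, contrary to (F3). Therefore $L=k(i,\sqrt\varepsilon)$.

All three quadratic subextensions of $L/k$ are ramified. So the narrow $2$-class group of $k$ is a quotient of $\Gal(\tL/L)$, hence cyclic. Because of $\varepsilon$, it has an element of order two which is trivial in the ordinary class group. The unramified quadratic extension of $k$ lies in $\tL$, so it is $k(\sqrt{\pm\alpha})$ with $\alpha$ totally positive and $(\alpha)=\mathfrak a^2$. Then $\mathfrak a$ is principal and we may take $\alpha\in\{1,\varepsilon\}$. This extension therefore lies in $L$, a contradiction.
\end{proof}

\section{Discriminant bounds}\label{sec:disc}

Let $K$ have degree $d$ and $r_1$ real places, and let $\gamma$ be Euler's constant. For an even test function $\phi$ put $\Phi(s)=\int_{-\infty}^\infty\phi(x)e^{(s-1/2)x}dx$ and
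\[
[\phi]=2\sum_{\p}\sum_{m\ge1}\frac{\log\N\p}{\N\p^{m/2}}\,\phi(m\log\N\p).
\]
Weil's explicit formula (see~\cite{Poi}) expresses the sum over the non-trivial zeros of $\zeta_K$ as
\begin{multline}\label{weil}
\sum_\varrho\Phi(\varrho)=\phi(0)\Big(\log|\disc(K)|-d(\gamma+\log8\pi)-\frac{r_1\pi}2\Big)+4\int_0^\infty\phi(x)\cosh\frac x2\,dx\\
+\int_0^\infty(\phi(0)-\phi(x))\Big(\frac d{2\sinh(x/2)}+\frac{r_1}{2\cosh(x/2)}\Big)dx-[\phi].
\end{multline}
If $\phi(x)=g(x)/\cosh(x/2)$ with $g$ positive definite, then $\operatorname{Re}\Phi\ge0$ in the critical strip, and the right side becomes
\begin{multline}\label{poitou}
g(0)\big(\log|\disc(K)|-d(\gamma+\log4\pi)-r_1\big)+4\int_0^\infty g(x)\,dx\\
+\int_0^\infty(g(0)-g(x))\Big(\frac d{\sinh x}+\frac{r_1}{2\cosh^2(x/2)}\Big)dx-4\sum_\p b_g(\N\p),
\end{multline}
where $b_g(q)=\log q\sum_{m\ge1}g(m\log q)/(1+q^m)$. The unconditional tables~\cite{DyD} derived from this show that a totally real field of degree at least $80$, $96$, $192$ has root discriminant greater than $39$, $41.1$, $45$ respectively.

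\begin{proposition}\label{bounds}
Let $[L:\Q]=2n$.
\begin{enumerate}
\item[(a)] If $Q_Lw_L\ge4$, then $\rho(L)<60$ for $n\ge32$, and $\rho(L)<50$ for $n\ge48$.
\item[(b)] We have $\rho(L)<53$ for $n\ge48$, and $\rho(L)<45$ for $n\ge80$.
\item[(c)] Let $n=32$. Suppose that $L^+$ has no odd prime of norm less than $37$ and that $\prod_{\p\mid2}(1-\N\p^{-1})\ge1/2$ in $L^+$. Then $\rho(L)<54$ if $Q_Lw_L\ge4$, and $\rho(L)<40$ if $Q_Lw_L\ge96$.
\item[(d)] We have $n\le95$.
\end{enumerate}
\end{proposition}

As in \cite{Bes,LK,Lou}, we bound $\kappa_L$ from below and $\kappa_{L^+}$ from above; Steps 1 and 2 refine arguments from those papers. Step 3 charges each Euler factor against its term in the explicit formula, as Tsfasman--Vl\u adu\c t~\cite{TV} do asymptotically.

\begin{table}[htbp]
\caption{Parameters, and lower bounds for the function $\Psi$ of \eqref{Psi}.}\label{tab:psi}
\begin{tabular}{|c|ccccc|cc|}\hline
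$n_0$&32&48&48&80&96&32&32\\
$\rho_0$&60&50&53&45&41.1&54&40\\
$a$&0.64&0.64&0.64&0.64&0.64&0.3&0.3\\\hline
$\Psi(n_0,\rho_0)$&$-1.34$&$-1.32$&$-0.54$&$-0.18$&$-1.31$&$-0.29$&$-3.71$\\\hline
\end{tabular}
\end{table}

\begin{proof}
Put $\rho=\rho(L)$, $\ell=\log\rho$ and $B=n(\ell-\gamma-\log2\pi)$. Suppose that $n\ge n_0$ and $\rho\ge\rho_0$ for a column of Table~\ref{tab:psi}; the last two columns are used only under the hypotheses of (c). Let $S$ be the set of primes of $L^+$ dividing $6$ if $a=0.64$, and let $S$ be empty if $a=0.3$. Put $P(s)=\prod_{\p\in S}(1-\N\p^{-s})^{-1}$. Let $\delta=1/B$ if $\rho\le632$ and $\delta=1/(B\rho^2)$ otherwise, and let $\beta=1-\delta$.

\textit{Step 1: $\zeta_L(\beta)\le0$.} Apply \eqref{poitou} to $L$ with $g=e^{-\eta|x|}$ and $\eta=3/(2B)$. As $\int_0^\infty x\,dx/\sinh x=\pi^2/4$, we get
\[
\sum_\varrho\Phi(\varrho)\le2B-2n(\log2-\eta\pi^2/4)+4/\eta<14B/3.
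\]
A real zero $\varrho\ge1-1/B$ has $\Phi(\varrho)=\Phi(1-\varrho)\ge2/(\eta+1/B)=4B/5$. So there are at most two such zeros, counted with multiplicity. If $\zeta_L(\beta)>0$, there is thus a simple zero $\varrho\in(\beta,1)$. By \cite[Theorem 3]{Sta} it is a zero of the $L$-function of a quadratic subfield, whose conductor $q$ is at most $\rho^2$. There are no such zeros for $q\le400000$ by~\cite{Pla}, so $\rho>632$. But $1-\varrho\ge40/(\sqrt q\log^2q)$ by \cite[Proposition 1.11]{BMOR}, and this exceeds $\delta$.

\textit{Step 2: $\kappa_L\ge\delta P(2)/3$.} Let $A=(\rho/2\pi)^n$, and let $\varphi>0$ have Mellin transform $\Gamma(s)^n$. With $\Theta(t)=\sum_{\mathfrak a}\varphi(t\N\mathfrak a/A)$, Hecke's formula is
\[
A^s\Gamma(s)^n\zeta_L(s)=\frac{A\kappa_L}{s(s-1)}+\int_1^\infty\Theta(t)(t^s+t^{1-s})\frac{dt}t.
\]
Let $\Theta_S$ be the part of $\Theta$ coming from products of the ideals $\p\mathcal O_L$ with $\p\in S$. For $0<\sigma<\beta$, Step 1 gives
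\[
\frac{A\kappa_L}{\beta\delta}\ge\int_0^\infty\Theta_S(t)(t^\beta-t^\sigma)\frac{dt}t=A^\beta\Gamma(\beta)^nP(2\beta)-A^\sigma\Gamma(\sigma)^nP(2\sigma).
\]
Since $\log\Gamma(\beta)\ge\gamma\delta$, the first term is at least $AP(2)/e$. For $a=0.64$ take $\sigma=0.8$. There are at most $n$ primes above each of $2$ and $3$, so the second term is at most $AP(2)(1.3996(2\pi/\rho)^{1/5})^n<0.026AP(2)$; moreover $B>50$. For $a=0.3$ take $\sigma=0.5$. The second term is $A(2\pi^2/\rho)^{n/2}<0.001A$, and $B>40$. The claim follows in both cases.

\textit{Step 3: an upper bound for $\kappa_{L^+}$.} We use the positive definite function
\[
g(x)=\frac{\operatorname{erf}(x/6)}x+ae^{-x^2/36}=\frac1{3\sqrt\pi}\int_0^1e^{-v^2x^2/36}dv+ae^{-x^2/36}.
\]
Put $\omega(x)=1/\sinh x+1/(2\cosh^2(x/2))$. Its moments of order $2,4,6$ on $(0,\infty)$ are $7.49706\ldots$, $93.674\ldots$, $2859.8\ldots$. From $1-e^{-u}\le u-u^2/2+u^3/6$ we obtain
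\[
J:=\int_0^\infty(g(0)-g(x))\,\omega(x)\,dx\le0.01198+0.1824a.
\]
As $\eta\to0^+$ we have $\int_0^\infty g(x)e^{-\eta x}dx=-\log(3\eta)-\gamma/2+3\sqrt\pi a+o(1)$.

For a prime $\p$ of $L^+$ of norm $q$, let $u_\p=\log(1+1/q)$ if $\p\in S$, and $u_\p=-\log(1-1/q)$ otherwise. Add one quarter of the non-negative quantity \eqref{poitou}, formed for $L^+$ and $ge^{-\eta|x|}$, to $\log(\eta\zeta_{L^+}(1+\eta)/P(2))$. The combined term of $\p$ is $O(q^{-2})$ uniformly in $\eta$, so we may let $\eta\to0$:
\[
\log\frac{\kappa_{L^+}}{P(2)}\le\frac n4\Big(g(0)\log\frac{\rho(L^+)}{4\pi e^{1+\gamma}}+J\Big)-\log3-\frac\gamma2+3\sqrt\pi a+\sum_\p\big(u_\p-b_g(\N\p)\big).
\]

We bound the last sum. We have $xg(x)\ge1+(ax-1)e^{-x^2/36}$. Let $q_0=8$ if $a=0.64$ and $q_0=37$ if $a=0.3$. For $q_0\le q\le e^{36}$ and $x=\log q$ this gives $xg(x)\ge1+2/q$, hence $b_g(q)\ge(1+2/q)/(1+q)\ge u_\p$. For $q>e^{36}$ it gives $u_\p-b_g(q)\le2/q^2$, which contributes less than $10^{-14}n$ in total. For $a=0.64$ and $q=2,3,4,5,7$, the first terms of the series show that $b_g(q)$ exceeds $0.406$, $0.30$, $0.27$, $0.24$, $0.18$, and so exceeds $u_\p$. Thus the sum is at most $\Sigma+10^{-14}n$, where $\Sigma=0$ for $a=0.64$ and $\Sigma=\log2$ for $a=0.3$.

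\textit{Step 4: conclusion.} We have $L(1,\chi_L)=\kappa_L/\kappa_{L^+}$ and $\rho=\rho(L^+)\Delta_L^{1/2n}$. So \eqref{cnf} yields
\begin{equation}\label{main}
0=\log h_L^-\ge\log(Q_Lw_L)+\Psi(n,\rho)+\Big(\frac14+\frac a8\Big)\log\Delta_L-\Sigma+\log(\delta B),
\end{equation}
where
\begin{multline}\label{Psi}
\Psi(n,\rho)=n\Big(\frac\ell2-\log2\pi\Big)-\log(3B)-5.3174a+1.3872\\
-\frac n4\big((0.1881+a)(\ell-4.1082)+0.012+0.1824a\big).
\end{multline}
In our range $\Psi$ increases with $n$, and $\partial\Psi/\partial\ell\ge0.29n-0.8>8$. For $\rho>632$ this growth outweighs $\log(\delta B)=-2\ell$. Hence $\log(Q_Lw_L)\le\Sigma-\Psi(n_0,\rho_0)$, and Table~\ref{tab:psi} gives (a), (b) and (c).

Finally let $n\ge96$. Then $41.1<\rho(L^+)\le\rho<45$. So $h_{L^+}$ is odd, by the bound for degree $192$, and $Q_Lw_L=2$ by the fifth column. Lemma~\ref{odd} gives $\Delta_L\ge3$. Equality would force $\sqrt{-3}\in L$ by Lemma~\ref{sub}(a), so $\Delta_L\ge4$. As $\partial\Psi/\partial\ell\ge0.28n$, the right side of \eqref{main} is at least $\log2-1.31+(0.14+0.33)\log4>0$. This proves (d).
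\end{proof}

\section{Degree 64}\label{sec:64}

In this section $G$ is a $2$-group of order at least $32$. It is not abelian, since abelian CM-fields with relative class number one have degree at most $24$~\cite{CK}. It is not dihedral, since the dihedral ones of $2$-power degree have degree at most $16$~\cite{LO}.

\subsection{Cyclic center}
We need one fact about real quadratic fields.
\begin{enumerate}
\item[($\star$)] Let $q,q'$ be positive prime discriminants with $(q/q')=1$ and $qq'<720$. If $\Q(\sqrt{qq'})$ has a unit of norm $-1$, then $qq'\in\{145,328,445\}$ and its class number is $4$.
\end{enumerate}
Indeed the other products are $136$, $205$, $221$, $305$, $377$, $505$, $545$, $584$, $689$, $712$, and their fundamental units have norm $+1$.

\begin{proposition}\label{cyclic}
Suppose that $G$ has cyclic center. Then $Q_L=2$. If $|G|\ge64$ or $\rho(L)<60$, then $|G|=32$, $\rho(L)=\sqrt{1160}$, and $L^+$ is generated by $\sqrt2$ and the Hilbert class field of $\Q(\sqrt{145})$.
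\end{proposition}

\begin{proof}
Every non-trivial normal subgroup contains $c$, so proper normal subfields of $L$ are real. If $G$ were generalized quaternion, every non-trivial inertia group would contain $c$. As at least two primes ramify in a real biquadratic field, this contradicts $t_L\le1$. If $G$ were semidihedral, then $t_L=0$ by Lemma~\ref{descent}(a); but the subgroups not containing $c$ do not generate $G$. Every remaining $2$-group has a normal four-group $V=\gen{c,\tau}$. Here $\tau$ is conjugate to $c\tau$, so $w_L=Q_L=2$, $t_L=0$ and $\tL=L$. By Proposition~\ref{bounds}(a) we may assume $\rho(L)<60$.

Let $C$ be the centralizer of $V$, and let $k=L^C$ have discriminant $D$. The genus field of the quadratic field $k$ lies in $L$, so $D$ is a product of positive prime discriminants. Likewise every subfield $\Q(\sqrt{qq'})$ has a unit of norm $-1$, since its narrow Hilbert $2$-class field is a proper normal subfield of $L$.

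\textit{Case 1: $\tau$ is not ramified.} Suppose that $\sigma\in C\setminus V$ is an involution, and let $X$ be the set of ramified elements of $\sigma V$. We claim that $|X|$ is odd. For $E=\gen{V,\sigma}$, formula \eqref{prod} reads $\prod_Hh^-_{L^H}=4\prod_HQ_{L^H}$. By (F3) and Lemma~\ref{sub}(b) at most one $Q_{L^H}$ equals $2$, so the product is $4$ or $8$. By Lemma~\ref{sub}(a), the $2$-part of $h^-_{L^H}$ is $[H\cap\gen{X,c}:\gen{H\cap X}]$. If $cX=X$, these four indices are $1$. If $|X|=2$ and $cX\ne X$, they are $1,2,2,4$. This proves the claim.

So each such coset has a distinguished element: its only ramified, or its only unramified, element. Choose a coset whose stabilizer $T$ in $G$ has maximal order, with distinguished element $\sigma$. Then $T$ is the centralizer of $\sigma$, so $T\ne G$. Take $g\notin T$ normalizing $T$ with $g^2\in T$. Both $\sigma$ and $\sigma^g$ are central in $T$. So $\sigma\sigma^g$ is an involution in $C\setminus V$ centralized by $\gen{T,g}$, a contradiction.

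Thus $V$ contains all involutions of $C$, and $L/k$ is unramified. Hence $D<3600$, and $C/C'$ is the narrow $2$-class group of $k$. As $C$ is not cyclic and $5\cdot8\cdot13\cdot17>3600$, we have $D=q_1q_2q_3$. Since $|C|\ge16$ and $C$ has non-cyclic center, Taussky's theorem gives $|C/C'|>4$. By the R\'edei--Reichardt criterion we may assume $(q_1/q_2)=(q_1/q_3)=1$. Now ($\star$) forces $D=5\cdot29\cdot89$, which is too large.

\textit{Case 2: $\tau$ lies in an inertia group $I$ above a prime $p$.} Since $I\cap V=\gen\tau$, the decomposition group lies in $C$. By Lemma~\ref{genus}(c), it generates $C$ together with $c$, and inertia groups at other rational primes meet $V$ trivially. So $I$ is normal in $C$ with abelian quotient. For $g\notin C$ the group $I\cap I^g$ is normal in $G$ and avoids $c$, hence is trivial. So $C$ is abelian. As $c$ is its only involution fixed by $g$, all its involutions lie in $V$. Hence $I$ is cyclic, say of order $e$, and $L/k$ is ramified only at the two primes $\p,\p'$ above $p$.

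The group $C/(I\times I^g)$ is the narrow $2$-class group of $k$. Let $h$ be its order, so that $|G|=2e^2h$. As $c\in I\times I^g$, this group is generated by $\p$, and $k$ has a unit $\varepsilon$ of norm $-1$. So either $h=1$ and $D$ is a prime discriminant, or $D=qq'$ with $p$ inert in $\Q(\sqrt q)$ and $\Q(\sqrt{q'})$. Let $\psi\colon\Z_p^\times\to I$ be the reciprocity map at $\p$. Global reciprocity for $-1$ and $\varepsilon$ gives
\begin{equation}\label{rec}
\psi(-1)=1,\qquad\psi(\varepsilon)=\tau.
\end{equation}
For odd $p$ we get $p\equiv1\bmod2e$ and $\rho(L)=p^{1-1/e}\sqrt D$. For $p=2$ and $e=2,4,8,\dots$ we get $\rho(L)/\sqrt D=2^{3/2},2^{11/4},2^{31/8},\dots$.

Let $e=2$. Then $h\ge4$ and $Dp^*<3600$, so ($\star$) and the condition on $p$ leave $(D,p)=(145,2)$ and $(145,17)$. The first pair gives the field in the statement, by Lemma~\ref{sub}(a). The second violates \eqref{rec}, as $12+\sqrt{145}\equiv7^2$ modulo a prime above $17$.

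Let $e\ge4$. Then $\rho(L)<60$ leaves $(D,p)=(65,2)$ and the following pairs, where the residue of $\varepsilon$ is taken modulo $p$, or modulo $16$ if $p=2$.
\[
\begin{array}{c|ccccccc}
(D,p)&(17,2)&(73,2)&(8,17)&(13,17)&(5,41)&(41,2)&(8,41)\\\hline
\varepsilon&11&3&7&14&7&1&18
\end{array}
\]
In the first five columns $\psi(\varepsilon)$ generates $I$. In the last two, $e=4$ and $\psi(\varepsilon)=1$. All violate \eqref{rec}. For $(65,2)$ we have $e=4$, $h=2$, $|G|=64$ and $\rho(L)>54$. The field $L^+$ has two primes above $2$, of norm $16$. It contains $\Q(\zeta_{16})^+$, $\sqrt5$ and $\sqrt{13}$, so it has no odd prime of norm less than $37$. This contradicts Proposition~\ref{bounds}(c).
\end{proof}

We write $K_{145}$ for a field as in the conclusion of Proposition~\ref{cyclic}. Its maximal abelian subfield is $\Q(\sqrt2,\sqrt5,\sqrt{29})$, and $\Gal(K_{145}^+/\Q)\cong\DD_4\times\CC_2$.

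\subsection{Non-cyclic center}
We use \cite[Theorem 1(2)]{PYK} in the form recorded in \cite[Remark 6.8]{HS}, where two of the five fields originally listed are discarded because they are not normal. The discriminants are those in \cite[Appendix A]{HS}.

\begin{theorem}[Park--Yang--Kwon]\label{pyk}
Let $K$ be a normal CM-field of degree $32$ with $h_K^-=1$ which is the compositum of two normal CM-fields of degree $16$ with the same maximal real subfield. Then $h_K=1$, and $K$ is one of the following:
\begin{itemize}
\item $K_3=\Q(i,\sqrt{2+\sqrt2},\sqrt{3+\sqrt3})$, of discriminant $2^{108}3^{24}$;
\item $K_5=\Q(i,\sqrt2,\theta)$ with $\theta^8+10\theta^6+25\theta^4+20\theta^2+5=0$, of discriminant $2^{80}5^{28}$;
\item a field $K_{17}$ containing $\sqrt2$, of discriminant $2^{48}17^{28}$.
\end{itemize}
\end{theorem}

This applies whenever the center of $\Gal(K/\Q)$ is not cyclic. By Lemma~\ref{sub}(a) we have $\zeta_{48}\in K_3$, $\zeta_{40}\in K_5$ and $K_{17}^+=\Q(\zeta_{17})^+(\sqrt2)$. Every rational prime has at least two primes above it in $K_{17}^+$, and also in $K_{145}^+$. Hence all four fields have $t_K=0$, odd class number and $Q_K=2$. The root discriminants of $K_3,K_5,K_{17},K_{145}$ are $23.6\ldots$, $23.1\ldots$, $33.7\ldots$, $34.0\ldots$.

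\begin{theorem}\label{thm64}
No normal CM-field of degree $2^j\ge64$ has relative class number one.
\end{theorem}

\begin{proof}
Let $L$ be a counterexample of minimal degree. By Proposition~\ref{cyclic} the center of $G$ is not cyclic. By Lemma~\ref{descent}(b), $L$ has a normal CM-subfield $K$ of index two with $h_K^-=1$, so $[K:\Q]=32$. By the above $Q_K=2$, hence $Q_Lw_L\ge4$ and $\rho(L)<60$. So $K$ is one of our four fields. As $h_{K^+}$ is odd, Lemma~\ref{genus}(c) shows that between one and three primes ramify in $L^+/K^+$. We use (F1) and the values $h^-_{\Q(\zeta_m)}=1,5,8,5,9,4$ for $m=17,51,68,80,96,120$ from~\cite{Was}.

\textit{Case $K=K_{17}$ or $K_{145}$.} The primes ramified in $L^+/K^+$ lie above a single $p$, which has exactly two primes $\p,\p'$ in $K^+$. So $L=K(\sqrt\alpha)$, where $\alpha\in K^+$ is totally positive and $(\alpha)$ is $\mathfrak a^2$ or $\p\p'\mathfrak a^2$. By Lemma~\ref{sub}(b), such elements form a group of order at most four modulo squares. Let $\xi=\sqrt{2+\sqrt2}$ if $p=2$, let $\xi=\zeta_{17}-\zeta_{17}^{-1}$ if $p=17$ and $K=K_{17}$, and let $\xi=\sqrt{p^*}$ if $p$ is unramified in $K$. In these cases the three possibilities for $L$ are $K(i)$, $K(\xi)$ and $K(i\xi)$. For odd $p$ we must have $L=K(\xi)$, since $K(i)/K$ is ramified above $2$.

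In $K_{145}^+$ every odd prime has a decomposition group of order at most four. For $5$ and $29$ this holds because the inertia group has centralizer $\CC_2^3$. So $p=2$. Then either $L\supseteq\Q(\sqrt{-145})$, which has class number $8$, or $\rho(L)\ge2^{11/4}\sqrt{145}>60$.

Let $K=K_{17}$. The bound $\rho(L)<60$ leaves $K(i)$, $K(\sqrt{-3})$ and $K(\zeta_{17})$. By \eqref{prod}, the subfields $\Q(\zeta_{17})^+(i)$ and $\Q(\zeta_{17})^+(\sqrt{-3})$ have $m=2$ and $m=5/6$, so their relative class numbers do not divide $4$. For odd characters $\psi$ modulo $17$ we have $|L(0,(\frac8\cdot)\psi)|=2|\psi(3)+\psi(4)+\psi(5)+\psi(6)|$. Multiplying over $\psi$ gives $m(\Q(\zeta_{17},\sqrt2))=97/17$. So all three fields contradict (F1).

\textit{Case $K=K_q$ with $q\in\{3,5\}$.} Suppose that a prime $p\nmid2q$ ramifies in $L$. As $\Gal(K_3^+/\Q)$ has exponent $4$, at least four primes of $K_3^+$ lie above $p$. So $q=5$, and $\rho(L)<60$ forces $p=3$. Then $\tL\supseteq\Q(\zeta_{120})$, contrary to Lemma~\ref{sub}(c).

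So $L$ is unramified outside $2q$, and the maximal elementary abelian subfield of $L^+$ is $\Q(\sqrt2,\sqrt q)$. Each of $2$ and $q$ has a single prime above it there, and hence also in $L^+$. Let $e$ and $f$ be the ramification index and residue degree of $q$ in $L^+$. Then $ef=32$, $e\mid q^f-1$, and the inertia field is $\Q(\zeta_{4f})^+$. For $q=5$ this forces $(e,f)=(8,4)$ and $\zeta_{80}\in L$. For $q=3$ and $(e,f)=(4,8)$ we get $\zeta_{96}\in L$. Both contradict (F1).

There remains $q=3$ and $(e,f)=(8,4)$. As $3^2\equiv1\bmod8$, the field $L=L^+(i)$ is abelian over $\Q(\sqrt2)$. The $16$ characters of this extension not belonging to $K$ are faithful on $(\Z[\sqrt2]/3)^\times$. The totally positive unit $17+12\sqrt2$ is $-1$ modulo $3$ and $1$ modulo $4\sqrt2$. So their conductors are divisible by $24$, and
\[
|\disc(L)|\ge2^{108}3^{24}(8\cdot24^2)^{16}=2^{252}3^{56}>40^{64}.
\]
Since $\zeta_{48}\in L$, we have $Q_Lw_L\ge96$, and the odd primes of $L^+$ have norm $81$ or norm $\equiv\pm1\bmod48$. This contradicts Proposition~\ref{bounds}(c).
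\end{proof}

\section{Degrees 96 and 160}\label{sec:96}

Suppose that $|G|=32l$ with $l\in\{3,5\}$. By Section~\ref{sec:disc} we have $\rho(L)<53$, and $39<\rho(L)<45$ if $l=5$. As $c$ is central, the number of Sylow $l$-subgroups is $1$, $16$, or (for $l=3$) $4$. We exclude these cases in turn.

\subsection{One Sylow subgroup}
Its fixed field $K$ has $h_K^-=1$ by (F1), so $K$ is $K_3$, $K_5$, $K_{17}$ or $K_{145}$. Let $k$ be the fixed field of a Sylow $2$-subgroup and $\hat k$ its normal closure. The field $k_0=\hat k\cap K$ is real and cyclic of degree dividing $l-1$. The extension $\hat k/k_0$ is ramified, because $h_K=1$ for the first three fields and the quadratic subfields of $K_{145}$ have class numbers dividing $4$. Let $p$ be any prime ramified in $\hat k/k_0$.

If $p\ne l$, then $p$ is unramified in $k_0$, with residue degree equal to its order modulo $l$. If $p$ is odd, with ramification index $e$ in $K$, and $v=v_p(\disc(k))$, then $p$ contributes the factor $p^{v/l-(1-1/l)(1-1/e)}$ to $\rho(L)/\rho(K)$. For $e=1$ this exceeds $2.4$, which is too large. So $p$ ramifies in $K$.

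Let $l=3$. A prime $p\ne3$ must be inert in the quadratic field $k_0$. This excludes $K_{17}$, and for $K_5$ it gives $\disc(k)\in\{20,200\}$. For $K_{145}$, the primes $5$ and $29$ give $\rho(L)>58$, so $\disc(k)\in\{20,116\}$. For $K_3$ we have $p=3$, and $v\ge4$ gives $\rho(L)>58$, so $\disc(k)\in\{108,216\}$. No totally real cubic field has one of these discriminants.

Let $l=5$. None of the four fields has a real cyclic quartic subfield in which $2$ is inert, and $17$ ramifies in those of $K_{17}$. For $K_{145}$, the primes $5$ and $29$ give $\rho(L)>45$. For $K_3$ we get $\rho(L)=3^{1/5}\rho(K)<39$. For $K_5$ we get $\rho(L)=5^{(2v-7)/10}\rho(K)$ with $v\ge5$. This is less than $38$ for $v=5$ and greater than $51$ otherwise.

\subsection{Quartic subfields}
Let $M\subseteq F$ be normal with group $\mathfrak A_4$ or $\mathfrak S_4$, and let $k$ be a cubic subfield with normal closure $\hat k$. Let $\theta_1,\dots,\theta_4$ be the conjugates of a suitable generator of a quartic subfield, numbered so that $\alpha=(\theta_1+\theta_2-\theta_3-\theta_4)^2\in k$. Then $\alpha$ is totally positive with square norm, and the square roots of its conjugates generate $M/\hat k$.

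\begin{lemma}\label{quartic}
\begin{enumerate}
\item[(a)] If all valuations of $\alpha$ are even, then $h_k$ is even.
\item[(b)] If $\alpha$ has odd valuation at a prime above $p$, then $k$ has several primes above $p$, and $p$ ramifies in $M/\hat k$. If moreover $p=\p^2\mathfrak q$ in $k$, then $v_\p(\alpha)$ is odd.
\item[(c)] If $p$ is the only rational prime ramified in $M/\hat k$, then $(k,p)$ does not occur in Table~\ref{tab:units}.
\end{enumerate}
\end{lemma}

\begin{table}[htbp]
\caption{Cubic fields $\Q(\theta)$ with a unit that is not a square modulo $(p,\theta-r)$.}\label{tab:units}
\begin{tabular}{|c|c|c|c|}\hline
$\disc(k)$&polynomial&$(p,r)$&unit\\\hline
49&$x^3+x^2-2x-1$&$(13,7)$, $(29,3)$&$\theta$\\
81&$x^3-3x+1$&$(17,7)$&$\theta$\\
169&$x^3+x^2-4x+1$&$(5,2)$&$\theta$\\
3969&$x^3-21x-35$&$(5,0)$&$\theta+2$\\\hline
148&$x^3-x^2-3x+1$&$(5,3)$&$\theta$\\
&&$(13,10)$, $(17,8)$&$\theta-2$\\
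257&$x^3-5x-3$&$(5,2)$&$\theta+1$\\
788&$x^3-x^2-7x-3$&$(5,1)$&$\theta+2$\\
1573&$x^3-x^2-7x+2$&$(5,1)$&$\theta-3$\\
2057&$x^3-11x-11$&$(5,2)$&$\theta+1$\\
&&$(17,7)$&$4\theta^2+15\theta+12$\\\hline
\end{tabular}
\end{table}

\begin{proof}
By Lemma~\ref{sub}(b), $\alpha$ is not a unit times a square, which gives (a). Part (b) follows from the norm being a square. For (c), note that the stabilizer of $\sqrt\alpha$ in $\mathfrak S_4$ is $\gen{(12),(34)}$. So $k(\sqrt\alpha)/k$ is unramified outside $p$. As $p\equiv1\bmod4$, the same holds for the totally real extension $k(\sqrt{p\alpha})/k$. By the norm condition, $p\alpha$ has odd valuation at exactly one prime $\p$. This prime has degree one, and it is the ramified prime if $p$ ramifies in $k$. By reciprocity all units are squares modulo $\p$. Up to conjugation $\p=(p,\theta-r)$, and the table gives a contradiction.
\end{proof}

\subsection{Sixteen Sylow subgroups}
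By Burnside's transfer theorem, $L^+$ contains a cyclic field $k$ of degree $l$, of conductor $f$ say. The group $W=\Gal(L^+/k)$ has order $16$, and an element of order $l$ acts on it without fixed points. So $W\cong\CC_2^4$, or $l=3$ and $W\cong\CC_4^2$. An odd prime ramified in $L^+/k$ splits in $k$, since otherwise its cyclic inertia group would be invariant.

We claim that $h_k$ is odd. If $l=5$, then $f\in\{11,25,31,41,61,71,101\}$; these fields have class number one, and $2$ is inert in them. If $l=3$, then $f<386$. By~\cite{Gra}, $h_k$ is odd unless $f\in\{163,277,349\}$, where $h_k=4$. In these cases some $p$ ramifies in $L^+/k$, so $\rho(L)\ge f^{2/3}\sqrt p$, and $\rho(L)\ge2f^{2/3}$ if $p=2$. This forces $f=163$ and $p=3$, but $3$ is inert in that field. The claim follows.

Let $W\cong\CC_2^4$. Decomposition groups in $W$ at odd primes have index at least four, so $L^+/k$ is unramified outside $2$ by Lemma~\ref{genus}(c). Hence it is generated by square roots of totally positive $2$-units. By Lemma~\ref{sub}(b), the rank of these modulo squares is at most the number of primes above $2$. This is at most three, a contradiction.

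Let $W\cong\CC_4^2$, and let $M$ be the fixed field of the squares in $W$. A prime $p$ ramified in $M/k$ has an element of order four in its inertia group. If $p$ is odd, then $p\equiv1\bmod4$ and it contributes $p^{3/4}$ to $\rho(L)/f^{2/3}$. The prime $2$ contributes at least $4$, and at least $2^{11/4}$ if it splits in $k$. By Lemma~\ref{quartic}, some $p$ that splits in $k$ ramifies in $M/k$. It is not $2$, as then $f\ge31$ and $\rho(L)>66$. So $f^{2/3}p^{3/4}<53$, which leaves
\[
(f,p)=(7,13),\ (7,29),\ (9,17),\ (13,5),\ (63,5).
\]
In each case $f^{2/3}p^{3/4}>18$, so no second prime ramifies in $M/k$. This contradicts Lemma~\ref{quartic}(c).

\subsection{Four Sylow subgroups}
Now $l=3$, and $\tG$ also has four Sylow $3$-subgroups. Let $y\in\tG$ have order three, and let $O$ be the largest normal $2$-subgroup, so that $\tG/O\cong\CC_3$ or $\mathfrak S_3$. Let $Z$ be the centralizer of $y$ in $O$, and put $R=[O,y]$ and $Y=R\gen y$. By coprime action $O=RZ$, $[O:Z]=4$ and $R=[R,y]$. It follows that $R'=R\cap Z$ has index four in $R$ and is central in $R$. So $R$ is $\CC_2^2$ or quaternion of order $8$, and $Z$ centralizes $Y$. The groups $R$, $Y$, $Z$ are normal, and $M=\tL^Z$ is totally real with group $\mathfrak A_4$ or $\mathfrak S_4$. Define $k$, $\hat k=\tL^O$ and $\alpha$ as above. Write $\disc(k)=Df^2$, where $D$ is the discriminant of the resolvent field $k_0$, of degree at most two. Then $\rho(\hat k)^2=Df^{4/3}$. A bar denotes the image modulo $\gen c$.

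\textit{Step 1: if $M/\hat k$ is ramified, then $\alpha$ has an odd valuation.} Otherwise $h_k$ is even, and $k$ has an unramified extension $k(\sqrt{\alpha_1})\subseteq F$. As $\alpha_1$ has square norm, the square roots of its conjugates generate an unramified $\CC_2^2$-extension of $\hat k$ on which $y$ acts non-trivially. This can only be $M$.

\textit{Step 2: no decomposition group of $M$ contains $\mathfrak A_4$.} Such a group would belong to the prime $2$. Then $k$ has a single prime above $2$, and an inertia group of $\tL$ above $2$ contains $R$. By Step 1 and Lemma~\ref{quartic}(b), some odd prime has an inertia element $rz$ with $r\in R\setminus Z$ and $z\in Z$. Let $U=\bar R\gen{\bar z}$, which has three generators, and consider the $\CC_2^2$-extension $F^{U\cap\bar Z}/F^U$. One prime above $2$ has $e_\p=4$. Conjugating by $y$, we find three odd primes with distinct inertia groups. So $\prod e_\p\ge32$, contrary to Lemma~\ref{genus}(a).

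Consequently \textit{$Z$ contains no ramified involution}. Indeed, such an involution would belong to at most two primes of $F$, by Lemma~\ref{genus}(c), or by Lemma~\ref{odd} if it is $c$. The group $Y$ permutes these primes and has no subgroup of index two, so it would fix them.

\textit{Step 3: the ramification of $F/\hat k$.} Suppose that $c\notin R$. If $R\times\gen c$ had no ramified involution, then $\tL^R$ would have odd relative class number and non-cyclic $2$-class group, contrary to Lemma~\ref{odd}. So it has one, outside $Z$, and thus $R\cong\CC_2^2$. Whether or not $c\in R$, we now have $\bar O=\bar R\times\bar Z$ with $\bar R\cong\CC_2^2$ and $\bar Z\ne1$. By Lemma~\ref{genus}(b), $\bar O$ contains a ramified involution.

Let $r_1z_1$ and $r_2z_2$ be ramified involutions of $\bar O$, possibly equal, and let $U=\bar R\times\gen{z_1,z_2}$. By Step 2, $y$ fixes none of the primes ramified in $F^{\gen{z_1,z_2}}/F^U$. Lemma~\ref{genus}(a) gives $\prod e_\p\le32$. So there are exactly three such primes, permuted by $y$, each with $e_\p=2$. Hence $z_1$ and $z_2$ are conjugate in the $2$-group they generate, and so they are equal.

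Thus exactly one rational prime $p$ ramifies in $F/\hat k$, and the inertia groups generate a normal subgroup $U=\bar R\gen{z_0}$ with $z_0\in\bar Z$ and $z_0^2=1$. Let $k_1$ be the fixed field of $U\gen y$. We have shown:
\begin{equation}\label{shape}
k_1/k_0\text{ is unramified},\qquad k_1\text{ has a single prime above }p,\qquad p\nmid f.
\end{equation}
Put $K=\tL^Y$. Let $\lambda_p=\sqrt p$ for odd $p$, and $\lambda_2=2^{5/2}$. The lists of cubic fields below can be read off from~\cite{ET}.

\subsubsection*{Case $c\notin R$}
Here $z_0=1$, and $k_1=K^+$ has degree at least four. By \eqref{shape}, $\Gal(k_1/\Q)$ is generated by inertia groups of order two and is a decomposition group at $p$. So it is $\CC_2^2$, and $p\mid D$. In particular $\tL=L$, and $h_{k_0}$ is even. We have $p=\p^2\mathfrak q$ in $k$, and $v_\p(\alpha)$ is odd by Step 1 and Lemma~\ref{quartic}(b). The discriminant of $k(\sqrt\alpha)/k$ is therefore divisible by $\p$, and by $\p^5$ if $p=2$. Hence
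\begin{equation}\label{ineq}
Df^{4/3}\lambda_p\le\rho(L)^2<2809.
\end{equation}

If $p=2$, then \eqref{ineq} leaves $\disc(k)=316$ and $1944$. For both, $h_{k_0}$ is odd.

If $p\equiv1\bmod4$, then $K$ contains the quartic subfield of $\Q(\zeta_p)$ by Lemma~\ref{sub}(a). This field is imaginary because $k_1$ is biquadratic, so $p\equiv5\bmod8$. As $K$ contains the genus field of $k_0$, we have $D=pq$ with a prime discriminant $q$, and $(q/p)=-1$ by \eqref{shape}. Now \eqref{ineq} leaves $\disc(k)=785,985,1940$. So $K=\Q(\zeta_5,\sqrt q)$ with $q=157,197,97$. The class number formula gives $h_K^-=s_1^2+s_2^2$ with $s_j=\sum_{0<x<jq/5}(x/q)$. The values are $17,13,13$, contrary to (F1).

If $p\equiv3\bmod4$, then $K=k_1(\sqrt{-p})$ is the genus field of $k_0$. So $D=q_1q_2q_3$ with prime discriminants $q_1,q_2<0<q_3$. By (F1) and Lemma~\ref{sub}(c), the class groups of the imaginary quadratic subfields have exponent at most two. So $\Q(\sqrt{q_j})$ has class number one and $\Q(\sqrt{q_jq_3})$ has class number two for $j=1,2$. The known lists of such fields give
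\[
D\in\{60,105,120,140,264,280,364,561\}.
\]
No cubic field with one of these resolvents satisfies \eqref{ineq} with $p\nmid f$.

\subsubsection*{Case $c\in R$}
A ramified involution of $O$ has the form $\tau=rz$, with $r\in R$ and $z\in Z$ of order four. So $z_0\ne1$, and $\tau$ is conjugate to $c\tau$ under $R$. By Lemma~\ref{descent}(a) and Proposition~\ref{bounds}(a), $\tL=L$ and $\rho(L)<50$. The field $K$ is real quartic, and $K/k_1$ is quadratic and ramified at $p$. By \eqref{shape}, $k_1=k_0$. Since $Y$ is generated by elements of order three, $K$ is the largest normal subfield of $2$-power degree. So $K$ is its own genus field by Lemma~\ref{sub}(a). There are two possibilities.

If $K$ is cyclic, its conductor is $16$ or $p\equiv1\bmod8$. Then $D=p^*$ and $Df^{4/3}\lambda_p<2500$, which leaves only $(\disc(k),p)=(2057,17)$.

Otherwise $K=\Q(\sqrt D,\sqrt{p^*})$, where $D$ and $p^*$ are positive prime discriminants and $p$ is inert in $k_0$. Then $Df^{4/3}p^*<2500$ and $p\nmid f$. This leaves for $(\disc(k),p)$ the pairs
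\[
(148,5),\ (148,13),\ (148,17),\ (229,2),\ (257,5),\ (788,5),\ (1573,5),\ (2057,5).
\]
The field of discriminant $229$ is generated by a root $\theta$ of $x^3-4x-1$. The unit $\theta+2$ is totally positive and is not a square modulo $(7,\theta-3)$, contrary to Lemma~\ref{sub}(b). All other pairs, including $(2057,17)$, contradict Lemma~\ref{quartic}(c). Every case is now excluded.

\begin{theorem}\label{thm96}
No normal CM-field of degree 96 or 160 has relative class number one.
\end{theorem}

\section{Arbitrary CM-fields}\label{sec:grh}

We prove Theorem~\ref{B}. Let $L$ be any CM-field of degree $2n$, put $\chi=\chi_L$ and $\mathcal D=\Delta_L\disc(L^+)$, and assume GRH. We form $[\phi]$ for $L^+$, and write $[\phi]_\chi$ for the same sum with the factor $\chi(\p)^m$ inserted. The idea is to truncate the Euler product of $L(1,\chi)$ at norm $e^7$, and to pay for the remaining primes with the surplus in Odlyzko's bound. The truncation uses the band-limited majorant of the Poisson kernel; see~\cite{CCM}.

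For $s>1/2$ let
\[
\phi_s(x)=\frac{2e^{-s|x|}-e^{-s|x-7|}-e^{-s|x+7|}}{2(\cosh7s-1)}.
\]
Its Fourier transform is a positive multiple of $(1-\cos7t)/(s^2+t^2)$. We have $\phi_s(0)=2/(e^{7s}-1)$ and $|\phi_s'|\le s/(\cosh7s-1)$. Subtract \eqref{weil} for $L^+$ from \eqref{weil} for $L$. Since $\gamma+\log8\pi-\pi/2>2.2305$ and
\[
\int_0^\infty\Big(\frac x{2\sinh(x/2)}-\frac x{2\cosh(x/2)}\Big)dx=\sum_{j\ge0}\frac8{(4j+3)^2}<1.271,
\]
we obtain
\[
[\phi_s]_\chi\le\phi_s(0)(\log\mathcal D-2.2305n)+\frac{1.271\,ns}{\cosh7s-1}.
\]
The function $e^{-s|x|}+\phi_s(x)$ equals $\sinh(s(7-|x|))/(\cosh7s-1)$ for $|x|\le7$, and vanishes elsewhere. Also $[e^{-s|x|}]_\chi=-2(L'/L)(s+1/2,\chi)$. Integration over $s>1/2$ therefore gives
\begin{equation}\label{trunc}
\log L(1,\chi)\ge-[\psi]-\mu(\log\mathcal D-2.2305n)-0.00363n.
\end{equation}
Here $\mu=-\frac17\log(1-e^{-7/2})=0.004380\ldots$, and $\psi$ vanishes for $x\ge7$. For $0<x\le7$, with $E(x)=e^{-x/2}/x$,
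\[
\psi(x)=\frac12\int_{1/2}^\infty\frac{\sinh(s(7-x))}{\cosh7s-1}\,ds=\frac12\sum_{j\ge1}j\big(E(7j-7+x)-E(7j+7-x)\big).
\]

Let $\nu=\pi/7.5$. Odlyzko's function is $f(x)=(1-|x|/7.5)\cos\nu x+\pi^{-1}\sin\nu|x|$ for $|x|\le7.5$, and zero elsewhere. It is non-negative and positive definite, and
\[
\int_0^\infty f(x)e^{-sx}dx=\frac s{s^2+\nu^2}+\frac{2\nu^3(1+e^{-7.5s})}{\pi(s^2+\nu^2)^2}.
\]
Evaluating the integrals in \eqref{weil} with this formula gives
\begin{equation}\label{surplus}
0\le[f]\le\mathcal S:=\log\disc(L^+)-4.2257n+23.03.
\end{equation}

We claim that $[\psi]\le0.43[f]$. Both functions decrease. At $x=\log3,\,2.4,\,4.5$ the function $\psi$ is less than $0.268$, $0.068$, $0.012$. At $x=2.4,\,4.5,\,5.9$ the function $0.43f$ exceeds $0.272$, $0.076$, $0.013$. On $[5.9,7]$ convexity gives $\psi(x)\le0.0032(7-x)$, while $0.43f(x)\ge0.003(7.5-x)^3\ge0.005(7-x)$. So $\psi\le0.43f$ for $x\ge\log3$. Only the term $m=1$ of a prime of norm $2$ remains. There $2^{-m/2}(0.43f-\psi)(m\log2)$ exceeds $-0.08$ for $m=1$ and $0.09$ for $m=2$. The claim follows.

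Combining \eqref{cnf}, \eqref{trunc} and \eqref{surplus}, we find
\[
\log h_L^-\ge\log(Q_Lw_L)+0.495\log\Delta_L+0.065\,\mathcal S+0.2625n-11.42.
\]
As $w_L\ge2$, this gives $h_L^->1.3^n/46000$. Suppose that $h_L^-=1$ and $n\ge39$. Then the first three terms sum to less than $1.19$. By Lemma~\ref{odd}, we have $Q_L=2$, or $\Delta_L\ge3$, or $h_{L^+}$ is even. In the last case $\mathcal S\ge11.5$, by \eqref{surplus} for a totally real unramified quadratic extension of $L^+$. So the three terms sum to more than $1.38$, $1.23$ or $1.44$ respectively. This contradiction proves Theorem~\ref{B}.\qed

\section{A note on the computations}\label{sec:comp}

The enumerations of~\cite{HS} in degrees 64 and 96 are not used. From that paper we take only the statement of Theorem~\ref{pyk} and the discriminants of its three explicit fields. Theorem~\ref{A} does rest on earlier published computations:
\begin{itemize}
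\item the classifications in \cite{CK,LO,PYK};
\item the verification of zeros in~\cite{Pla} and the discriminant tables~\cite{DyD};
\item standard tables of class numbers and units of quadratic fields and small abelian fields (see \cite{Gra,Was}), including the imaginary quadratic fields of class number at most two;
\item the totally real cubic fields of discriminant below $10^4$~\cite{ET}.
\end{itemize}
The short lists of cubic fields in Section~\ref{sec:96} can also be recovered from the class number formula for the order of conductor $f$ in $\Q(\sqrt D)$. All other numerical values are evaluations of the displayed formulas, or congruences, and were obtained without computer algebra.

\end{document}
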